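\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Existence of the radiation term for $L^{2}$ solutions of the mass critical nonlinear Schr\"odinger equation in two dimensions with arbitrary mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textbf{Abstract:} We prove that an $L^{2}$ solution of the focusing cubic Schr\"odinger equation on $\R^{2}$ splits into a free wave and a weakly null remainder, provided that its scattering size grows no faster than that of a soliton, up to a slowly growing factor. Either the solution scatters or the remainder carries at least the mass of the ground state. The same holds at a finite blowup time, for rates up to and slightly beyond the pseudoconformal rate. The mass is arbitrary, and no symmetry, smoothness or decay is assumed. In two dimensions the Duhamel integral that defines the free wave diverges logarithmically. We remove the divergence by interpolating test functions with free waves on sparse subsets of spacetime.

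\section{Introduction}
The focusing, mass critical Schr\"odinger initial value problem in the plane is
\begin{equation}\label{nls}
i u_{t} + \Delta u = F(u) = -|u|^{2} u, \qquad u(0) = u_{0} \in L^{2}(\R^{2}).
\end{equation}
The mass $M(u) = \int |u|^{2} dx$ is conserved. Both the mass and the equation are invariant under $u \mapsto \lambda u(\lambda^{2} t, \lambda x)$.

\begin{definition}
A solution on an interval $I$ is a function that belongs to $C_{t}^{0} L_{x}^{2} \cap L_{t,x}^{4}$ on compact subintervals and satisfies Duhamel's formula. Its scattering size is
$$S_{I}(u) = \int_{I} \int |u(t,x)|^{4} dx dt.$$
It scatters forward in time if $e^{-it\Delta} u(t)$ converges in $L^{2}$ as $t \rightarrow \infty$.
\end{definition}

\noindent By \cite{CW}, each $u_{0}$ generates a solution on a maximal interval $[0, T_{*})$. If $S_{[0,T_{*})}(u) < \infty$, then $T_{*} = \infty$ and $u$ scatters. Let $Q$ be the positive radial solution of $\Delta Q + Q^{3} = Q$. Below its mass the dynamics are known.

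\begin{theorem}[Dodson]\label{dodson}
For each $m < M(Q)$ there is $C(m) < \infty$ such that every solution with $M(u) \leq m$ is global and obeys $S_{\R}(u) \leq C(m)$.
\end{theorem}

\noindent \emph{Proof:} See \cite{D}. $\Box$\vspace{3mm}

\noindent For larger mass, one expects a solution to separate into a free wave and a number of bubbles. The first step toward such a description is to show that the free wave exists, which means that $e^{-it\Delta} u(t)$ has a weak limit. For a Schwartz function $\psi$,
\begin{equation}\label{cook}
i \frac{d}{dt} \la u(t), e^{it\Delta} \psi \ra = \la F(u(t)), e^{it\Delta} \psi \ra = O\big(t^{-d/2} \| F(u(t)) \|_{L^{1}(\R^{d})}\big).
\end{equation}
If a bubble persists, then $\| F(u(t)) \|_{L^{1}}$ does not decay. The bound in $(\ref{cook})$ is then integrable for $d \geq 3$ and just fails to be integrable for $d = 2$.

Tao constructed the radiation term of $H^{1}$ bounded solutions for $d = 3$ in \cite{T1} and for $d \geq 5$ in \cite{T2}. He studied $L^{2}$ weak solutions of the mass critical equation for $d \geq 4$ in \cite{T3}. Soffer and Wu \cite{SW} treat any interaction bounded in $L^{1}$ when $d \geq 3$, while for $d \leq 2$ they require the interaction to decay away from a fixed point. For radial $H^{1}$ solutions in the plane see \cite{WL}, and for the $\dot{H}^{1/2}$ critical equation see \cite{J}.

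At a finite blowup time the analogous object is the asymptotic profile. Merle and Rapha\"el \cite{MR} constructed it for $H^{1}$ solutions with mass close to $M(Q)$. For $H^{1}$ solutions of any mass and any rate, \cite{MD} recently proved strong convergence away from finitely many points. These results use more regularity than $L^{2}$. Our main theorem is at the regularity of theorem $\ref{dodson}$.

\begin{theorem}\label{main}
There is an absolute constant $c > 0$ with the following property. Let $\omega(s) = s \exp(c \sqrt{\log s})$, and let $u$ be a solution to $(\ref{nls})$ on its maximal interval $[0, T_{*})$, with any mass.

1. Suppose $T_{*} = \infty$ and $S_{[0,t]}(u) = O(\omega(t))$ as $t \rightarrow \infty$. Then there is $u_{+} \in L^{2}$ such that $e^{-it\Delta} u(t) \rightharpoonup u_{+}$ in $L^{2}$. Either $u$ scatters, or
$$\lim_{t \rightarrow \infty} \| u(t) - e^{it\Delta} u_{+} \|_{L^{2}}^{2} = M(u) - M(u_{+}) \geq M(Q).$$

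2. Suppose $T_{*} < \infty$ and $S_{[0,T_{*} - \tau]}(u) = O(\omega(1/\tau))$ as $\tau \rightarrow 0$. Then there is $u_{*} \in L^{2}$ such that $u(t) \rightharpoonup u_{*}$ as $t \rightarrow T_{*}$, and $M(u) - M(u_{*}) \geq M(Q)$.
\end{theorem}

\noindent Part 1 covers every solution whose $L_{t,x}^{4}$ norms on unit time intervals are bounded. By the local theory this includes every solution that is bounded in $H^{s}$ for some $s > 0$. Part 2 covers the log-log rate, the pseudoconformal rate of \cite{BW}, and the faster rate $|\log \tau| / \tau$ of \cite{MaR}.

The theorem follows from a scale invariant estimate that holds for all solutions.

\begin{theorem}\label{uniform}
Let $u$ solve $(\ref{nls})$ on $I = [t_{1}, t_{2}]$ with $M(u) \leq m$, and let $S \geq \max(S_{I}(u), 2)$. Then for all $N > 0$,
\begin{equation}\label{est}
\big\| P_{\leq N} \big( e^{-it_{2}\Delta} u(t_{2}) - e^{-it_{1}\Delta} u(t_{1}) \big) \big\|_{L^{2}} \lesssim_{m} N |I|^{1/2} S^{1/2} \exp(-c \sqrt{\log S}).
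\end{equation}
\end{theorem}

\noindent Without its last factor, $(\ref{est})$ is H\"older's inequality and reproduces the divergence in $(\ref{cook})$. The gain uses only the mass bound and the fact that $F(u)$ lives on a sparse set, so it has a version for general sources. A \emph{cell} is a set $q_{j,a} = [j, j+1) \times (a + [0,1)^{2})$ with $j \in \Z$ and $a \in \Z^{2}$. We call $a$ its position.

\begin{theorem}\label{general}
Let $u \in C_{t}^{0} L_{x}^{2} \cap L_{t}^{\infty} L_{x}^{2}([1,\infty) \times \R^{2})$ solve $iu_{t} + \Delta u = f$. Suppose that for some $0 < s < 1$,
\begin{equation}\label{amalgam}
\sup_{j \geq 1} \sum_{a \in \Z^{2}} \| f \|_{L^{1}(q_{j,a})}^{s} < \infty.
\end{equation}
Then $e^{-it\Delta} u(t)$ converges weakly in $L^{2}$. The statement is false for $s = 1$.
\end{theorem}

\noindent This is a two dimensional substitute for the $L^{1}$ condition of \cite{SW}. It applies to potentials that move along arbitrary Lipschitz paths, and to $H^{1}$ bounded solutions for every short range power.\vspace{3mm}

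\noindent \textbf{Remark:} These results fall well short of a description of large solutions comparable to theorem $\ref{dodson}$. We do not identify the remainder as a sum of solitons, we do not remove the growth hypothesis from theorem $\ref{main}$, and we do not treat $d = 1$.\vspace{3mm}

\noindent \textbf{Outline of the Proof.} Suppose $f = iu_{t} + \Delta u$ has size one on about $T$ cells in $[0,T] \times \R^{2}$. We want to show that $\iint f \bar{\varphi}$ is much smaller than $T$ when $\varphi$ is bounded and slowly varying. Pairing $f$ with a free wave over any time interval costs only the $L^{2}$ norm of that wave. So it is enough to approximate $\varphi$ on the cells by a piecewise free wave whose pieces have total norm much smaller than $T$.

Where cells are crowded, one wide wave packet covers many of them. Where a small group of cells is isolated, it receives a narrow packet of its own, and distinct packets are almost orthogonal. We sort the cells into these two classes over logarithmically many scales. The difficulty is that each scale may enlarge the approximation away from the cells. We keep the loss per scale close to $1$ by using a logarithmic average of packets.

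The sorting is of the kind used by Fr\"ohlich and Spencer \cite{FS}. Successive corrections that preserve a uniform bound appear in work of McGehee, Pigno and Smith \cite{MPS}. Extracting sparseness from a restriction estimate goes back to Bourgain \cite{B}.\vspace{3mm}

\noindent \textbf{Outline of the Paper:} Linear estimates are collected in $\S 2$. The sorting is done in $\S 3$ and the interpolation in $\S 4$. In $\S 5$ we show that the cubic nonlinearity is sparse. The theorems are proved in $\S 6$.

\section{The Linear Schr\"odinger Equation}
The multiplier $P_{\leq N}$ has a smooth real symbol that equals $1$ for $|\xi| \leq N$ and $0$ for $|\xi| \geq 2N$. We write $P = P_{\leq 1}$ and $w_{\leq N} = P_{\leq N} w$. A free wave is a function $e^{it\Delta} g$. For $z = (t,x)$ let $\| z \| = |t|^{1/2} + |x|$.

If $iu_{t} + \Delta u = f$ on an interval $I$ and $g$ is a Schwartz function, then
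\begin{equation}\label{pair}
\Big| \int_{I} \la f(t), e^{it\Delta} g \ra dt \Big| \leq 2 \| u \|_{L_{t}^{\infty} L_{x}^{2}} \| g \|_{L^{2}}.
\end{equation}

\noindent \textbf{Strichartz and bilinear estimates:} We use the Strichartz estimate
\begin{equation}\label{str}
\| u \|_{L_{t}^{\infty} L_{x}^{2}} + \| u \|_{L_{t,x}^{4}} \lesssim \| u(t_{0}) \|_{L^{2}} + \| iu_{t} + \Delta u \|_{L_{t,x}^{4/3}},
\end{equation}
together with two further known results.

\begin{theorem}\label{bil}
Suppose $\hat{g}_{1}$ and $\hat{g}_{2}$ are supported in squares of side $N/100$ that lie in $\{ |\xi| \leq 5N \}$ and are at least $N/5$ apart. Then
$$\| e^{it\Delta} g_{1} \, e^{it\Delta} g_{2} \|_{L_{t,x}^{7/4}(\R \times \R^{2})} \lesssim N^{-2/7} \| g_{1} \|_{L^{2}} \| g_{2} \|_{L^{2}}.$$
\end{theorem}

\noindent \emph{Proof:} Rescale the theorem of \cite{T0}, which holds for every exponent above $5/3$. $\Box$

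\begin{lemma}\label{stab}
For all $m, L$ there is $\epsilon > 0$ such that the following holds. Let $u, v$ solve $(\ref{nls})$ on $I \ni t_{0}$ with mass at most $m$. If $S_{I}(v) \leq L$ and $\| e^{i(t - t_{0})\Delta} (u(t_{0}) - v(t_{0})) \|_{L_{t,x}^{4}(I \times \R^{2})} \leq \epsilon$, then $S_{I}(u) \lesssim_{m,L} 1$.
\end{lemma}

\noindent \emph{Proof:} This is the stability lemma of \cite{TVZ}. $\Box$\vspace{3mm}

\noindent \textbf{Two free waves:} Fix $\theta$ with $\hat{\theta} \in C_{0}^{\infty}(\{ |\xi| < 1 \})$, $\hat{\theta} \geq 0$ and $\int \theta = 1$. Let $\Theta(t) = e^{it\Delta} \theta$. Poisson summation gives
\begin{equation}\label{poisson}
\sum_{a \in \Z^{2}} \Theta(t, x - a) = 1.
\end{equation}
By the dispersive estimate, $|\Theta| \lesssim (1 + |t|)^{-1}$. By nonstationary phase, $|\Theta| \lesssim (1 + |x|)^{-4}$ when $|x| \geq 4|t|$. For an integer $J \geq 1$ define
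$$G(t,x) = \frac{1}{J \theta(0)} \sum_{j = 0}^{J - 1} \Theta(4^{-j} t, 2^{-j} x).$$

\begin{lemma}\label{G}
$G$ is a free wave with Fourier support in $\{ |\xi| \leq 1 \}$. For an absolute constant $C$,
\begin{equation}\label{G1}
|1 - G(z)| \leq C \| z \|, \qquad |1 - G(z)| \leq 1 + \frac{C}{J}.
\end{equation}
Also, $|G(t,x)| \lesssim_{J} (1 + |x|)^{-4}$ when $|x| \geq 4|t|$.
\end{lemma}

\noindent \emph{Proof:} The function $G_{0} = \Theta / \theta(0)$ satisfies $|1 - G_{0}(z)| \lesssim \| z \|$ and $|G_{0}(z)| \lesssim \| z \|^{-1}$. This gives the first bound in $(\ref{G1})$. It also gives
$$\sum_{j \geq 0} \big| G_{0}(4^{-j} t, 2^{-j} x) - 1_{\| z \| \leq 2^{j}} \big| \lesssim 1.$$
Hence $G(z)$ lies within $C/J$ of the real interval $[0,1]$, which proves the second bound. The decay follows from that of $\Theta$. $\Box$

\section{Isolated and crowded cells}
Let $A$ be a large power of $2$. Set
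\begin{equation}\label{param}
\Lambda = A^{6}, \qquad K = \log_{2} \Lambda, \qquad D_{k} = \Lambda^{5k}, \qquad \rho_{k} = \Lambda^{5k - 3}.
\end{equation}
Let $R_{0} = 1$, let $R_{k} = \Lambda \rho_{k}$ for $1 \leq k \leq K$, and let $R_{K+1} = \rho_{K+1}$. Let $T$ be an integer with
\begin{equation}\label{T}
T^{1/2} \geq A^{2} \rho_{K+1}.
\end{equation}
The right side is $\exp(O(\log^{2} A))$. So for large $T$ we can satisfy $(\ref{T})$ with
\begin{equation}\label{A}
A \geq \exp(c_{0} \sqrt{\log T}),
\end{equation}
where $c_{0} > 0$ is absolute.

A \emph{$k$-block} is a nonempty interval $[\ell R_{k}^{2}, (\ell + 1) R_{k}^{2}) \cap [0,T)$ with $\ell \in \Z$. Each $k$-block lies in a $(k+1)$-block, and there are at most $2T/R_{k}^{2}$ of them.

Let $Z_{0} = Z$ be a finite set of cells in $[0,T) \times \R^{2}$. The $0$-clusters are the single cells. For $1 \leq k \leq K$ we proceed as follows.

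\begin{definition}
Join two cells of $Z_{k-1}$ if they lie over the same $k$-block and their positions differ by at most $D_{k}$. The connected components are the $k$-clusters. A $k$-cluster is \emph{isolated} if it consists of a single $(k-1)$-cluster and has fewer than $\Lambda$ cells. The set $Z_{k}$ is obtained from $Z_{k-1}$ by deleting the isolated $k$-clusters.
\end{definition}

\noindent Every cell of $Z$ lies in $Z_{K}$ or in exactly one isolated cluster. For each isolated cluster $\gamma$, choose one of its cells $q_{j,a}$ and put $z_{\gamma} = (t_{\gamma}, x_{\gamma}) = (j, a)$.

\begin{lemma}\label{cluster}
1. If $\gamma$ is an isolated $k$-cluster, then $\| z - z_{\gamma} \| \lesssim \rho_{k} / \Lambda$ for every point $z$ in its cells. Every other cell of $Z_{k-1}$ over the same $k$-block has position more than $D_{k}$ from $x_{\gamma}$.

2. Let $I$ be a $(K+1)$-block, and let $n_{I}$ be the number of cells of $Z$ over $I$. The positions of the cells of $Z_{K}$ over $I$ are covered by at most $n_{I} / \Lambda$ discs of radius $\rho_{K+1}$.
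\end{lemma}

\noindent \emph{Proof:} An isolated $k$-cluster is a $(k-1)$-cluster with fewer than $\Lambda$ cells. Its spatial extent is therefore $O(\Lambda D_{k-1})$, and its duration is at most $R_{k-1}^{2} \leq D_{k-1}^{2}$. Since $\Lambda D_{k-1} = \rho_{k} / \Lambda$, the first claim follows. The separation holds because $\gamma$ is a component.

A $k$-cluster is a union of $(k-1)$-clusters contained in $Z_{k-1}$. If it is not deleted, then it has at least $\Lambda$ cells or contains two such clusters. By induction it has at least $\min(2^{k}, \Lambda)$ cells. So every $K$-cluster in $Z_{K}$ has at least $\Lambda$ cells.

By connectedness, each cell of $Z_{K}$ over $I$ has at least $\Lambda$ cells of $Z$ over $I$ within distance $\Lambda D_{K}$ of its position. Take a maximal family of these positions with mutual distances greater than $2 \Lambda D_{K}$. It has at most $n_{I} / \Lambda$ members, and $2 \Lambda D_{K} \leq \rho_{K+1}$. $\Box$

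\section{Interpolation by free waves}

\begin{theorem}\label{interp}
Let $0 < \kappa \leq 1$, let $A \geq A_{0}(\kappa)$, and assume $(\ref{T})$. Let $Z$ be a set of at most $AT$ cells in $[0,T) \times \R^{2}$. Suppose that on $[0,T) \times \R^{2}$,
\begin{equation}\label{slow}
|\varphi| \leq 1, \qquad |\varphi(z) - \varphi(z')| \leq T^{-1/2} \| z - z' \|.
\end{equation}
Then there is a finite sum $\Phi = \sum_{\nu} 1_{I_{\nu}}(t) e^{it\Delta} g_{\nu}$, where the $I_{\nu} \subset [0,T)$ are intervals and the $g_{\nu}$ are Schwartz functions with Fourier support in $\{ |\xi| \leq 1 \}$, such that
\begin{align}
\sum_{\nu} \| g_{\nu} \|_{L^{2}} &\leq T/A, \label{i1} \\
|\varphi - \Phi| &\leq A^{\kappa} \quad \text{on } [0,T) \times \R^{2}, \label{i2} \\
|\varphi - \Phi| &\leq 1/A \quad \text{on the cells of } Z. \label{i3}
\end{align}
\end{theorem}

\noindent \emph{Proof:} We construct $\Phi = \Phi_{K+1} + \cdots + \Phi_{1}$, beginning at the largest scale. On each $k$-block, $\Phi_{k}$ will be a free wave with Fourier support in $\{ |\xi| \leq 1/\rho_{k} \}$. Write
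$$r_{k} = \varphi - \Phi_{K+1} - \cdots - \Phi_{k}, \qquad B_{k} = \max(1, \sup |r_{k}|).$$
On a $k$-block, $\varphi - r_{k}$ is a free wave with that Fourier support, and it is bounded by $2B_{k}$. Bernstein's inequality bounds its gradient by $O(B_{k} \rho_{k}^{-1})$ and its time derivative by $O(B_{k} \rho_{k}^{-2})$. Together with $(\ref{slow})$, this gives
\begin{equation}\label{lip}
|r_{k}(z) - r_{k}(z')| \lesssim B_{k} \| z - z' \| / \rho_{k}
\end{equation}
when $z$ and $z'$ lie over the same $k$-block.\vspace{3mm}

\noindent \textbf{Crowded cells.} Put $\rho = \rho_{K+1}$. Let $I$ be a $(K+1)$-block with left endpoint $t_{I}$. Let $\mathcal{A}_{I}$ be the set of $a \in \Z^{2}$ such that $\rho a$ is within $A\rho$ of the position of a cell of $Z_{K}$ over $I$. For $t \in I$ set
$$\Phi_{K+1}(t,x) = \sum_{a \in \mathcal{A}_{I}} \varphi(t_{I}, \rho a) \, \Theta\Big( \frac{t - t_{I}}{\rho^{2}}, \frac{x}{\rho} - a \Big).$$
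The functions $\Theta(t)$, $0 \leq t \leq 1$, are uniformly Schwartz. Hence $B_{K+1} \lesssim 1$. By $(\ref{poisson})$, $(\ref{T})$ and $(\ref{slow})$,
\begin{equation}\label{top}
|r_{K+1}| \lesssim \rho T^{-1/2} + A^{-2} \lesssim A^{-2} \quad \text{on the cells of } Z_{K}.
\end{equation}

Lemma $\ref{cluster}$ gives $\# \mathcal{A}_{I} \lesssim A^{2} n_{I} / \Lambda$. The free wave on $I$ therefore has $L^{2}$ norm $O(\rho A (n_{I} / \Lambda)^{1/2})$. By Cauchy--Schwarz, the sum of these norms over all $I$ is
\begin{equation}\label{cost1}
\lesssim \rho A \Lambda^{-1/2} (AT)^{1/2} (T/\rho^{2})^{1/2} = A^{-3/2} T.
\end{equation}

\noindent \textbf{Isolated cells.} Let $1 \leq k \leq K$, and suppose $r_{k+1}$ has been constructed. For $t$ in a $k$-block $I$ set
\begin{equation}\label{Phik}
\Phi_{k}(z) = \sum_{\gamma} r_{k+1}(z_{\gamma}) G_{\gamma}(z), \qquad G_{\gamma}(t,x) = G\Big( \frac{t - t_{\gamma}}{\rho_{k}^{2}}, \frac{x - x_{\gamma}}{\rho_{k}} \Big),
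\end{equation}
where $\gamma$ runs over the isolated $k$-clusters over $I$. The integer $J$ in the definition of $G$ will depend only on $\kappa$.

The points $x_{\gamma}$ are $D_{k}$-separated, $D_{k} / \rho_{k} = \Lambda^{3}$, and $|t - t_{\gamma}| / \rho_{k}^{2} \leq \Lambda^{2}$. So the decay in lemma $\ref{G}$ applies whenever $|x - x_{\gamma}| \geq D_{k}/2$, and
\begin{equation}\label{tail}
\sum_{\gamma : |x - x_{\gamma}| \geq D_{k}/2} |G_{\gamma}(z)| \lesssim_{J} \Lambda^{-12}.
\end{equation}

For given $z$, at most one $\gamma$ has $|x - x_{\gamma}| < D_{k}/2$. For that cluster, $\| z - z_{\gamma} \| \leq D_{k} = \Lambda^{-2} \rho_{k+1}$. Then $(\ref{lip})$ and $(\ref{tail})$ give
\begin{equation}\label{near}
r_{k}(z) = r_{k+1}(z_{\gamma}) \big( 1 - G_{\gamma}(z) \big) + O_{J}(B_{k+1} \Lambda^{-2}).
\end{equation}
If there is no such $\gamma$, then
\begin{equation}\label{far}
r_{k}(z) = r_{k+1}(z) + O_{J}(B_{k+1} \Lambda^{-12}).
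\end{equation}

By $(\ref{G1})$, both cases imply $B_{k} \leq (1 + 2C/J) B_{k+1}$ once $A$ is large in terms of $J$. Recall that $K = 6 \log_{2} A$. Fix $J$ so that $(1 + 2C/J)^{K} \leq A^{\kappa/2}$. For large $A$ we then have $B_{k} \leq A^{\kappa}$ for all $k$. This proves $(\ref{i2})$.

Now let $z$ lie in a cell of $Z$. At any stage $l$ for which this cell belongs to $Z_{l}$, lemma $\ref{cluster}$ places $z$ in the case $(\ref{far})$. So if the cell lies in $Z_{K}$, then $(\ref{top})$ gives
$$|r_{1}(z)| \lesssim_{J} A^{-2} + K A^{\kappa} \Lambda^{-12}.$$
Otherwise the cell lies in an isolated $k$-cluster $\gamma$. Lemma $\ref{cluster}$ and $(\ref{G1})$ give $|1 - G_{\gamma}(z)| \lesssim \Lambda^{-1}$. Use $(\ref{near})$ at stage $k$ and $(\ref{far})$ at the stages $l < k$ to obtain
$$|r_{1}(z)| \lesssim_{J} A^{\kappa} \Lambda^{-1} + K A^{\kappa} \Lambda^{-12}.$$
Both bounds are below $1/A$ for large $A$. This proves $(\ref{i3})$.

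It remains to estimate $(\ref{Phik})$ in $L^{2}$. Each $G_{\gamma}(t)$ has norm $O_{J}(\rho_{k})$. The restrictions to the discs $|x - x_{\gamma}| < D_{k}/2$ have disjoint supports. The remaining parts are bounded by $C_{J} (1 + |x - x_{\gamma}| / \rho_{k})^{-4}$, and these majorants are almost orthogonal by Schur's test. So if $n_{I}$ cells of $Z$ lie over $I$, the free wave on $I$ has norm $O_{J}(A^{\kappa} \rho_{k} n_{I}^{1/2})$. The sum over all blocks and all $k \leq K$ is
\begin{equation}\label{cost2}
\lesssim_{J} \sum_{k = 1}^{K} A^{\kappa} \rho_{k} (AT)^{1/2} (T/R_{k}^{2})^{1/2} = K A^{\kappa + 1/2} \Lambda^{-1} T.
\end{equation}
Now $(\ref{i1})$ follows from $(\ref{cost1})$ and $(\ref{cost2})$. $\Box$

\section{Sparseness of the nonlinearity}
For an $L^{2}$ solution, $F(u)$ itself need not be concentrated on few cells, because a fast wave packet crosses many cells in unit time. The next lemma shows that such packets are nearly invisible at low frequency.

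\begin{lemma}\label{high}
Let $w$ be a free wave with $M(w) \leq m$, let $|I| \leq 1$, and let $R \geq 10$. Then
$$\| P (F(w) - F(w_{\leq R})) \|_{L_{t,x}^{1}(I \times \R^{2})} \lesssim_{m} R^{-2/7}.$$
\end{lemma}

\noindent \emph{Proof:} By $(\ref{str})$ and interpolation, $e^{it\Delta}$ maps $L^{2}$ to $L_{t,x}^{p}(I \times \R^{2})$ for $2 \leq p \leq 4$. Thus, in $L_{t,x}^{1}$,
$$F(w) - F(w_{\leq R}) = \sum_{N = R, 2R, 4R, \dots} \big( F(w_{\leq 2N}) - F(w_{\leq N}) \big).$$
The term indexed by $N$ is a sum of $O(1)$ products $w_{1} \bar{w}_{2} w_{3}$. Each $w_{i}$ is a free wave of mass $O(m)$ whose frequencies lie in $\{ |\xi| \leq 4N \}$ and in a square of side $N/100$. At least one factor has all its frequencies in $\{ |\xi| \geq N \}$.

If $P(w_{1} \bar{w}_{2} w_{3}) \neq 0$, there are frequencies $\xi_{i}$ of $w_{i}$ with $|\xi_{1} - \xi_{2} + \xi_{3}| \leq 2$. These cannot be pairwise within $N/4$, since then $|\xi_{1} - \xi_{2} + \xi_{3}| \geq N/2$. So two of the squares are at least $N/5$ apart. Estimate those two factors by theorem $\ref{bil}$ and the third in $L_{t,x}^{7/3}$. This gives $O_{m}(N^{-2/7})$, which we sum in $N$. $\Box$

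\begin{lemma}\label{sparse}
Let $T$ be a positive integer, and let $u$ solve $(\ref{nls})$ on $[0,T]$ with $M(u) \leq m$ and $S_{[0,T]}(u) \leq T$. For $0 < \eta \leq 1/2$ there are a function $g$ and a set $Z$ of $O_{m}(\eta^{-174} T)$ cells such that the spatial Fourier transform of $F(u) - g$ vanishes on $\{ |\xi| \leq 1 \}$, and
$$\| g \|_{L_{t,x}^{1}} \lesssim_{m} T, \qquad \| g \|_{L_{t,x}^{1}(\text{outside } Z)} \lesssim_{m} \eta T.$$
\end{lemma}

\noindent \emph{Proof:} Divide $[0,T]$ into $O(\eta^{-4} T)$ intervals $I$. Choose them so that each lies between consecutive integers and satisfies $S_{I}(u) \leq \eta^{4}$. On $I$, let $w$ be the free wave that agrees with $u$ at the left endpoint. By $(\ref{str})$,
$$\| u - w \|_{L_{t}^{\infty} L_{x}^{2} \cap L_{t,x}^{4}(I \times \R^{2})} \lesssim \eta^{3}.$$
Summing over $I$ gives $\int_{0}^{T} \int |w|^{4} \lesssim T$. Hence, on $[0,T] \times \R^{2}$,
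\begin{align*}
\| F(u) - F(w) \|_{L_{t,x}^{1}} &\lesssim \int_{0}^{T} \| u - w \|_{L^{2}} \big( \| u \|_{L^{4}}^{2} + \| w \|_{L^{4}}^{2} \big) dt \lesssim \eta^{3} T, \\
\| w \|_{L_{t,x}^{3}}^{3} &\leq \int_{0}^{T} \| w \|_{L^{2}} \| w \|_{L^{4}}^{2} dt \lesssim_{m} T.
\end{align*}

Let $R = \eta^{-21}$ and
$$g = F(w_{\leq R}) + P \big( F(u) - F(w_{\leq R}) \big).$$
Then $F(u) - g$ has the required Fourier support. The first term of $g$ has $L_{t,x}^{1}$ norm $O_{m}(T)$. By lemma $\ref{high}$, the second has norm
$$O_{m}(\eta^{3} T + \eta^{-4} R^{-2/7} T) = O_{m}(\eta^{2} T).$$

Fix $I \subset [j, j+1]$, and extend its free wave $w$ to $[j, j+1]$. Sobolev embedding on each cell gives
$$\sum_{a \in \Z^{2}} \sup_{q_{j,a}} |w_{\leq R}|^{2} \lesssim \int_{j}^{j+1} \big( \| w_{\leq R} \|_{H^{2}}^{2} + \| \partial_{t} w_{\leq R} \|_{H^{2}}^{2} \big) dt \lesssim_{m} R^{8}.$$
Place in $Z$ the $O_{m}(\eta^{-2} R^{8})$ cells on which the supremum of $|w_{\leq R}|$ exceeds $\eta$. Outside these cells, $|F(w_{\leq R})| \leq \eta |w_{\leq R}|^{2}$, and its integral over $I \times \R^{2}$ is $O_{m}(\eta |I|)$. Doing this for every $I$ produces $O_{m}(\eta^{-6} R^{8} T) = O_{m}(\eta^{-174} T)$ cells. $\Box$

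\section{Proof of Theorems $\ref{main}$, $\ref{uniform}$ and $\ref{general}$}

\noindent \emph{Proof of theorem $\ref{uniform}$:} By scaling and time translation, take $N = 1$ and $I = [0, \delta]$. If $\delta \geq 1$, the estimate follows from conservation of mass, so let $\delta < 1$. By duality we must bound
$$X = \int_{0}^{\delta} \la F(u), e^{it\Delta} \psi \ra dt,$$
where $\psi$ is a Schwartz function with Fourier support in $\{ |\xi| \leq 2 \}$. We normalize $\| \psi \|_{L^{2}}$ to be a small absolute constant, so that $e^{it\Delta} \psi$ is bounded by $1$ and is $1$-Lipschitz for $\| \cdot \|$. H\"older's inequality gives $|X| \lesssim_{m} (\delta S)^{1/2}$. We may therefore assume that $S$ is large in terms of $m$.

Let $T = \lceil S \rceil$ and $\lambda = (T/\delta)^{1/2} \geq T^{1/2}$. Put
$$v(t,x) = \lambda^{-1} u(t/\lambda^{2}, x/\lambda), \qquad \varphi(t,x) = (e^{i t \lambda^{-2} \Delta} \psi)(x/\lambda).$$
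Then $v$ satisfies the hypotheses of lemma $\ref{sparse}$. The function $\varphi$ satisfies $(\ref{slow})$ and has Fourier support in $\{ |\xi| \leq 1 \}$. Also
$$X = \lambda^{-1} \int_{0}^{T} \la F(v), \varphi \ra dt.$$

Choose $A$ obeying $(\ref{T})$ and $(\ref{A})$. Apply lemma $\ref{sparse}$ with $\eta = A^{-1/175}$. Since $A$ is large, $Z$ has at most $AT$ cells. Let $\Phi$ be given by theorem $\ref{interp}$ with $\kappa = 1/350$. The function $\varphi - \Phi$ has Fourier support in $\{ |\xi| \leq 1 \}$, so
$$\int_{0}^{T} \la F(v), \varphi \ra dt = \int_{0}^{T} \la F(v), \Phi \ra dt + \int_{0}^{T} \la g, \varphi - \Phi \ra dt.$$

The first integral is $O_{m}(T/A)$ by $(\ref{pair})$ and $(\ref{i1})$. In the second, use $(\ref{i3})$ on the cells of $Z$ and $(\ref{i2})$ elsewhere. This bounds it by $O_{m}(T/A + A^{\kappa} \eta T)$. Therefore
$$|X| \lesssim_{m} \lambda^{-1} T A^{-1/350} \lesssim (\delta S)^{1/2} \exp(-c \sqrt{\log S}), \qquad c = c_{0}/350. \quad \Box$$

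\noindent \textbf{The pseudoconformal transformation:} If $iu_{t} + \Delta u = f$ for $t \geq 1$, put
\begin{equation}\label{pc}
v(\sigma, y) = t e^{-it|y|^{2}/4} u(t, ty), \qquad \sigma = -1/t \in [-1, 0).
\end{equation}
Then $iv_{\sigma} + \Delta v = t^{3} e^{-it|y|^{2}/4} f(t, ty)$. The map $(\ref{pc})$ preserves $(\ref{nls})$, the mass and the scattering size.

By the formula for the free propagator, $v(-1/t)$ is the image of $e^{i|x|^{2}/4t} e^{-it\Delta} u(t)$ under a fixed unitary operator, a dilated Fourier transform. Multiplication by $e^{\pm i|x|^{2}/4t}$ tends strongly to the identity. Hence $e^{-it\Delta} u(t)$ converges weakly as $t \rightarrow \infty$ if and only if $v(\sigma)$ converges weakly as $\sigma \rightarrow 0$.\vspace{3mm}

\noindent \emph{Proof of theorem $\ref{main}$:} First let $T_{*} < \infty$. For large $k$, apply theorem $\ref{uniform}$ on any subinterval of $[T_{*} - 2^{1-k}, T_{*} - 2^{-k}]$, with $S = C\omega(2^{k}) \geq 2^{k}$. The right side of $(\ref{est})$ is
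$$O\Big( N \exp\Big( -\frac{c}{2} \sqrt{k \log 2} \Big) \Big),$$
which is summable in $k$. So $P_{\leq N} e^{-it\Delta} u(t)$ converges in $L^{2}$ as $t \rightarrow T_{*}$, for every $N$. Since the mass is bounded, $e^{-it\Delta} u(t)$ converges weakly to some $u_{+}$, and $u(t) \rightharpoonup u_{*} = e^{iT_{*}\Delta} u_{+}$.

When $T_{*} = \infty$, the same argument applies to $(\ref{pc})$ at $\sigma = 0$. It again gives a weak limit $u_{+}$ of $e^{-it\Delta} u(t)$.

In both cases weak convergence implies
$$\| u(t) - e^{it\Delta} u_{+} \|_{L^{2}}^{2} \rightarrow M(u) - M(u_{+}).$$
Suppose this limit is less than $M(Q)$. For $t_{0}$ close to $T_{*}$, let $\tilde{u}$ be the solution with $\tilde{u}(t_{0}) = u(t_{0}) - e^{it_{0}\Delta} u_{+}$. By theorem $\ref{dodson}$, $S_{\R}(\tilde{u})$ is bounded independently of $t_{0}$. Meanwhile $\| e^{it\Delta} u_{+} \|_{L_{t,x}^{4}([t_{0}, T_{*}) \times \R^{2})} \rightarrow 0$ as $t_{0} \rightarrow T_{*}$. Lemma $\ref{stab}$ now gives $S_{[t_{0}, T_{*})}(u) < \infty$. Thus $T_{*} = \infty$ and $u$ scatters. $\Box$\vspace{3mm}

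\noindent \emph{Proof of theorem $\ref{general}$:} Define $v$ by $(\ref{pc})$. Fix $\psi \in C_{0}^{\infty}$ with $|\psi|, |\nabla \psi| \leq 1$, and a real $\chi \in C_{0}^{\infty}$ equal to $1$ near the support of $\psi$. Constants below may depend on $u$, $s$, $\psi$ and $\chi$. We estimate the change in $\la v(\sigma), \psi \ra$ over $\sigma \in [-2/T, -1/T]$, where $T = 2^{k}$ is large.

For $\tau \in [-2T, -T]$ put
$$\tilde{v}(\tau, y) = T^{-1} v(\tau/T^{2}, y/T), \qquad \chi_{T} = \chi(y/T), \qquad \varphi = \psi(y/T).$$
Then $\la \chi_{T} \tilde{v}, \varphi \ra = T \la v, \psi \ra$, and
$$(i\partial_{\tau} + \Delta)(\chi_{T} \tilde{v}) = g + h, \qquad h = 2 \nabla \cdot (\tilde{v} \nabla \chi_{T}) - \tilde{v} \Delta \chi_{T}.$$
Here $|g(\tau, y)| \lesssim |\chi_{T}(y) f(t,x)|$, with $t = -T^{2}/\tau$ and $x = ty/T$. On the support of $\chi_{T}$ this change of variables is bi-Lipschitz, uniformly in $T$.

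By $(\ref{amalgam})$, if we remove from a unit time slab the $n$ cells on which $f$ has the largest $L^{1}$ norm, then what remains has $L^{1}$ norm $O(n^{1 - 1/s})$. Choose $A$ as in $(\ref{T})$ and $(\ref{A})$, and take $n$ to be a small multiple of $A$. We obtain a set $Z$ of at most $AT$ cells with
$$\| g \|_{L^{1}} \lesssim T, \qquad \| g \|_{L^{1}(\text{outside } Z)} \lesssim A^{-2\kappa} T, \qquad 2\kappa = \min(1, 1/s - 1).$$

Let $\Phi$ be given by theorem $\ref{interp}$, translated in time, and let $I$ be a subinterval of $[-2T, -T]$. Since $\la h, \varphi \ra = 0$,
$$\int_{I} \la g + h, \varphi \ra d\tau = \int_{I} \la g + h, \Phi \ra d\tau + \int_{I} \la g, \varphi - \Phi \ra d\tau - \int_{I} \la h, \Phi \ra d\tau.$$
As in the proof of theorem $\ref{uniform}$, the first two terms are $O(A^{-\kappa} T)$. For the third, $(\ref{i1})$ gives $|\la h, \Phi \ra| \lesssim T^{-1} \| \Phi(\tau) \|_{H^{1}} \lesssim 1/A$, so it is $O(T/A)$.

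Finally, $\int_{I} \la \chi_{T} \tilde{v}, \Delta \varphi \ra d\tau = O(1)$. So $\la v, \psi \ra$ changes by $O(A^{-\kappa} + T^{-1})$ on $[-2/T, -1/T]$. By $(\ref{A})$ this is summable in $k$. Hence $v(\sigma)$ converges weakly, and so does $e^{-it\Delta} u(t)$.

For $s = 1$, take $u = e^{i \log t} e^{it\Delta} \psi$ with $\psi$ a Gaussian. Then $f = -u/t$ is bounded in $L^{1}(\R^{2})$, while $e^{-it\Delta} u(t) = e^{i \log t} \psi$ has no weak limit. $\Box$\vspace{3mm}

\noindent \textbf{Remark:} We verify the two applications mentioned in $\S 1$.

Let $f = Vu$, where $V$ is real and $|V| \lesssim \sum_{l = 1}^{L} (1 + |x - x_{l}(t)|)^{-1 - \epsilon}$ with Lipschitz paths $x_{l}$. The sequence $\| V \|_{L^{2}(q_{j,a})}$, $a \in \Z^{2}$, is bounded in $\ell^{b}$ for some $b < 2$, uniformly in $j$. The sequence $\| u \|_{L^{2}(q_{j,a})}$ is bounded in $\ell^{2}$. So $(\ref{amalgam})$ holds with $1/s = 1/b + 1/2$.

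Next let $f = \pm |u|^{p-1} u$ with $p > 2$, and let $u$ be bounded in $H^{1}$. Let $m_{a}$ be the supremum over $t \in [j, j+1]$ of the mass in $a + [0,1)^{2}$, and let $e_{a} = \int_{q_{j,a}} (|u|^{2} + |\nabla u|^{2})$. Local conservation of mass gives $\sum_{a} (m_{a} + e_{a}) \lesssim 1$. The Gagliardo--Nirenberg inequality on a square gives
$$\| f \|_{L^{1}(q_{j,a})} \lesssim (m_{a} + e_{a})^{\min(p,4)/2}.$$
So $(\ref{amalgam})$ holds with $s = 2/\min(p,4)$.

\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity, \emph{Int. Math. Res. Not.} (1998), 253--283.

\bibitem{BW} J. Bourgain and W. Wang, Construction of blowup solutions for the nonlinear Schr\"odinger equation with critical nonlinearity, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 25 (1997), 197--215.

\bibitem{CW} T. Cazenave and F. B. Weissler, The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^{s}$, \emph{Nonlinear Anal.} 14 (1990), 807--836.

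\bibitem{D} B. Dodson, Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state, \emph{Adv. Math.} 285 (2015), 1589--1618.

\bibitem{FS} J. Fr\"ohlich and T. Spencer, Absence of diffusion in the Anderson tight binding model for large disorder or low energy, \emph{Comm. Math. Phys.} 88 (1983), 151--184.

\bibitem{J} Q. Jia, Scattering for the focusing $H^{1/2}$-critical nonlinear Schr\"odinger equation with large data, arXiv:2608.20072.

\bibitem{MaR} Y. Martel and P. Rapha\"el, Strongly interacting blow up bubbles for the mass critical nonlinear Schr\"odinger equation, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 51 (2018), 701--737.

\bibitem{MPS} O. C. McGehee, L. Pigno and B. Smith, Hardy's inequality and the $L^{1}$ norm of exponential sums, \emph{Ann. of Math.} 113 (1981), 613--618.

\bibitem{MR} F. Merle and P. Rapha\"el, Profiles and quantization of the blow up mass for critical nonlinear Schr\"odinger equation, \emph{Comm. Math. Phys.} 253 (2005), 675--704.

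\bibitem{SW} A. Soffer and X. Wu, On the large time asymptotics of Schr\"odinger type equations with general data, arXiv:2203.00724.

\bibitem{T0} T. Tao, A sharp bilinear restriction estimate for paraboloids, \emph{Geom. Funct. Anal.} 13 (2003), 1359--1384.

\bibitem{T1} T. Tao, On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation, \emph{Dyn. Partial Differ. Equ.} 1 (2004), 1--48.

\bibitem{T2} T. Tao, A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations, \emph{Dyn. Partial Differ. Equ.} 4 (2007), 1--53.

\bibitem{T3} T. Tao, Global existence and uniqueness results for weak solutions of the focusing mass-critical nonlinear Schr\"odinger equation, \emph{Anal. PDE} 2 (2009), 61--81.

\bibitem{TVZ} T. Tao, M. Visan and X. Zhang, Minimal-mass blowup solutions of the mass-critical NLS, \emph{Forum Math.} 20 (2008), 881--919.

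\bibitem{WL} \emph{Existence of nontrivial weakly localized asymptotic states for focusing NLS}, arXiv:2612.38164.

\bibitem{MD} \emph{Mass decomposition at finite-time blow-up for the focusing mass-critical nonlinear Schr\"odinger equation}, arXiv:2612.14629.

\end{thebibliography}

\end{document}
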